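\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[arrow,matrix]{xy}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{construction}[thm]{Construction}
\newtheorem{remark}[thm]{Remark}

\newcommand{\calA}{\mathcal{A}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Alg}{\mathrm{Alg}}
\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\map}{\mathrm{map}}
\newcommand{\Mul}{\mathrm{Mul}}
\newcommand{\Nat}{\mathrm{Nat}}
\newcommand{\Lex}{\mathrm{Lex}}
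\newcommand{\Env}{\mathrm{Env}}
\newcommand{\CMon}{\mathrm{CMon}}
\newcommand{\CGrp}{\mathrm{CGrp}}
\newcommand{\Fin}{\mathrm{Fin}_*}
\newcommand{\Op}{\mathrm{Op}_\infty}
\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Sus}{\Sigma^\infty_+}
\newcommand{\Om}{\Omega^\infty}
\newcommand{\FunL}{\Fun^{\mathrm{L},\otimes}}
\newcommand{\TD}{T^{\mathrm{Day}}}

\begin{document}

\title{Stable $\infty$-operads and multiplicative linearization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nikolaus showed that the spectrum objects in an $\infty$-operad with finite limits form the universal stable $\infty$-operad mapping to it, and proved the analogues for pointed objects, commutative monoids and commutative groups. We deduce this formally from two older facts: the non-multiplicative statement, and the universal property of stabilization for symmetric monoidal left adjoints. The link is that the exact approximation of an operad map is again an operad map, because it arises from one universal example by composition. The proof needs no Day convolution of $\infty$-operads.
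\end{abstract}

\maketitle

\section{Introduction}

The spectrum objects in an $\infty$-category $\calC$ with finite limits form a stable $\infty$-category $\Sp(\calC)$. Every left exact functor from a stable $\infty$-category to $\calC$ lifts uniquely to an exact functor along $\Om\colon\Sp(\calC)\to\calC$.

One would like a lax symmetric monoidal structure on the functor to lift uniquely as well. Nikolaus \cite{N} proved that it does, in the generality of $\infty$-operads. The purpose of this paper is to give a shorter proof of his main results, which are the following. Let $\calO^\otimes$ be an $\infty$-operad with finite operadic limits.
\begin{itemize}
\item The $\infty$-category $\Sp(\calO)$ underlies a stable $\infty$-operad, and $\Om$ refines to an operad map $\Sp(\calO)^\otimes\to\calO^\otimes$. This map is an equivalence if $\calO^\otimes$ is stable (Theorem~\ref{main}).
\item For every stable $\infty$-operad $\calD^\otimes$, the functor
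\[
\Om\colon\Alg^{\Lex}_{\calD}\big(\Sp(\calO)\big)\to\Alg^{\Lex}_{\calD}(\calO)
\]
between $\infty$-categories of left exact operad maps is an equivalence (Theorem~\ref{main}). Thus $\Sp(\calO)^\otimes$ is the cofree stable $\infty$-operad on $\calO^\otimes$.
\item In the same way $\calO_*$, $\CMon(\calO)$ and $\CGrp(\calO)$ underlie the cofree pointed, preadditive and additive $\infty$-operads. Here only a terminal object, respectively finite products, are required (Theorem~\ref{variants}).
\end{itemize}

The argument is as follows. By passing to full suboperads we may replace $\calO$ by a presentably symmetric monoidal $\infty$-category $\calP$. The lift of a left exact functor $f\colon\calD\to\calP$ is the best exact approximation, or \emph{linearization}, of $\Sus f$. So we have to linearize operad maps $h$ from $\calD$ to stable presentable targets. Each such map has the form $\bar h\circ e$, where $e$ is a universal example and $\bar h$ is a symmetric monoidal left adjoint. The linearization $j$ of $e$ is an operad map, since it is an embedding of $\calD$ followed by the right adjoint of a symmetric monoidal functor. Left adjoints preserve linearizations. Hence the linearization of $h$ is $\bar h\circ j$, a composite of operad maps.

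The proof occupies Sections~\ref{seclin} and~\ref{secstable}, and Section~\ref{secvariants} checks its inputs in the other three cases. For completeness we show in Section~\ref{secday} that the explicit simplicial sets of \cite{N} model our $\infty$-operads, again without using the results of that paper. In Section~\ref{secyoneda} we recover the application that the identity is the initial exact, lax symmetric monoidal endofunctor of $\Sp$.

\subsection*{Relation to other work}
The theorems are due to Nikolaus \cite[Theorems 4.11 and 5.7, Corollaries 4.12, 4.13 and 5.8]{N}. He defines $\Sp(\calO)^\otimes$ inside Glasman's Day convolution \cite{Glas}, which he extends to operadic targets. He then establishes its functoriality in both variables and an end formula for internal mapping objects, and uses these to show that the spectrum objects form a symmetric monoidal localization. Our proof replaces all of these steps by Lemma~\ref{universal} and Proposition~\ref{linearize}. To our knowledge the textbook account in \cite{Cn} also rests on Day convolution. Lurie \cite[Section 6.2.4]{HA} treats a smaller class of $\infty$-operads using Goodwillie calculus.

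Our multiplicative input is the universal property of $\Sp(\calP)$ among colimit preserving, strong symmetric monoidal functors of presentable $\infty$-categories, from \cite[Section 4.8.2]{HA} and \cite{GGN}. It appears in the introduction of \cite{N} as a weaker precursor of the theorem, and our point is that it implies the theorem. The embeddings into presheaves on the envelope and into an Ind-completion are used in \cite{N} as well. The former is developed systematically by Zetto \cite{Z}. Linearization is Goodwillie's first approximation \cite{Goo}, and on underlying functors $\bar h\circ j$ is its familiar description as a colimit weighted by mapping spectra. Multiplicative universal properties for particular symmetric monoidal sources were obtained through Day convolution in \cite{BGT}.

\section{Operads and envelopes}\label{secoperads}

Our conventions are those of \cite{HTT,HA}. An $\infty$-operad $\calO^\otimes$ has an underlying $\infty$-category $\calO$ and spaces of operations $\Mul_\calO(z_1,\dots,z_n;x)$ for $n\geq0$. We write $\Alg_\calD(\calO)$ for the $\infty$-category of operad maps $\calD^\otimes\to\calO^\otimes$. Its forgetful functor to $\Fun(\calD,\calO)$ is conservative. Operad maps between symmetric monoidal $\infty$-categories are the same as lax symmetric monoidal functors. An operad map is \emph{fully faithful} if it induces equivalences on all spaces of operations. We then identify its source with the full suboperad spanned by its essential image.

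A limit in $\calO$ is \emph{operadic} if all the functors $\Mul_\calO(z_1,\dots,z_n;-)$ preserve it. In a symmetric monoidal $\infty$-category these functors are corepresentable, so every limit is operadic. If $\calD^\otimes$ and $\calO^\otimes$ have finite operadic limits, then $\Alg^\Lex_\calD(\calO)$ denotes the full subcategory of operad maps whose underlying functor is left exact. The small $\infty$-operads with finite operadic limits and these maps form an $\infty$-category $\Op^\Lex$.

A symmetric monoidal $\infty$-category is \emph{presentably symmetric monoidal} if it is presentable and its tensor product preserves colimits in each variable. We write $\FunL$ for the $\infty$-category of colimit preserving symmetric monoidal functors. All other $\infty$-operads are taken to be small. Large ones are covered by working in the next universe, see Remark~\ref{size}. We use two standard facts.

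\begin{enumerate}
\item[(A)] The right adjoint of a symmetric monoidal functor refines to an operad map, and the unit and counit refine to transformations of operad maps \cite[Corollary 7.3.2.7]{HA}.
\item[(B)] Every $\infty$-operad $\calO^\otimes$ has a symmetric monoidal envelope $\Env(\calO)$, whose objects are the finite lists of objects of $\calO$. The $\infty$-category $\widehat\calO=\Fun(\Env(\calO)^\op,\calS)$ of presheaves of spaces is presentably symmetric monoidal, and the Yoneda embedding is symmetric monoidal. The resulting operad map $y\colon\calO^\otimes\to\widehat\calO^\otimes$ is fully faithful. For every presentably symmetric monoidal $\calQ$, restriction along $y$ is an equivalence
\[
\FunL(\widehat\calO,\calQ)\to\Alg_\calO(\calQ).
\]
See \cite[Section 2.2.4, Proposition 4.8.1.10 and Corollary 4.8.1.12]{HA}.
\end{enumerate}
The list $(z_1,\dots,z_n)$ represents the presheaf $yz_1\otimes\dots\otimes yz_n$, and the value of $yx$ on this list is $\Mul_\calO(z_1,\dots,z_n;x)$. In particular $y$ carries operadic limits to limits.

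\section{Linearization}\label{seclin}

A symmetric monoidal $\infty$-category is \emph{stably symmetric monoidal} if it is stable and its tensor product is exact in each variable. The following four facts are all that we need about stability.

\begin{enumerate}
\item[(S1)] If $\calC$ has finite limits, then $\Sp(\calC)$ is stable, and for every stable $\calD$ the functor
\[
\Om\colon\Fun^\Lex\big(\calD,\Sp(\calC)\big)\to\Fun^\Lex(\calD,\calC)
\]
is an equivalence \cite[Corollaries 1.4.2.17 and 1.4.2.23]{HA}. Moreover, directly from the definition, a fully faithful left exact functor $\calC\to\calC'$ induces a fully faithful exact functor $\Sp(\calC)\to\Sp(\calC')$ commuting with $\Om$.
\item[(S2)] A functor between stable $\infty$-categories preserves finite limits if and only if it preserves finite colimits \cite[Proposition 1.1.4.1]{HA}.
\item[(S3)] If $\calP$ is presentably symmetric monoidal, then so is $\Sp(\calP)$, and $\Om$ has a symmetric monoidal left adjoint $\Sus$. For every stable presentably symmetric monoidal $\calQ$, restriction along $\Sus$ is an equivalence
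\[
\FunL\big(\Sp(\calP),\calQ\big)\to\FunL(\calP,\calQ).
\]
See \cite[Theorem 5.1 and Proposition 5.4]{GGN}.
\item[(S4)] A small stably symmetric monoidal $\infty$-category has a fully faithful, exact, symmetric monoidal functor to a stable presentably symmetric monoidal one, namely its Ind-completion \cite[Propositions 1.1.3.6 and 4.8.1.10]{HA}.
\end{enumerate}
The equivalences in (B) and (S3) are sometimes stated only for mapping spaces. That form implies ours, by replacing $\calQ$ with $\Fun(\Delta^n,\calQ)$ and its pointwise tensor product.

The rest of this section involves no multiplicative structure. Fix a small stable $\infty$-category $\calD$, and write $\Nat$ for mapping spaces in functor categories.

\begin{definition}
Let $\calQ$ be stable and presentable. A morphism $\alpha\colon h\to h'$ in $\Fun(\calD,\calQ)$ is a \emph{linearization} if $h'$ is exact and $\alpha^*\colon\Nat(h',g)\to\Nat(h,g)$ is an equivalence for every exact $g\colon\calD\to\calQ$.
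\end{definition}

By the Yoneda lemma, a linearization of an exact functor is an equivalence. Likewise, if $\alpha$ and $\beta\alpha$ are both linearizations, then $\beta$ is an equivalence.

\begin{lemma}\label{lin}
\begin{enumerate}
\item Let $\calP$ be presentably symmetric monoidal, let $f\colon\calD\to\calP$ be left exact and let $g\colon\calD\to\Sp(\calP)$ be exact. Then $\alpha\colon\Sus f\to g$ is a linearization if and only if its adjoint $\alpha'\colon f\to\Om g$ is an equivalence.
\item A colimit preserving functor $L$ between stable presentable $\infty$-categories carries linearizations to linearizations.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For exact $g'$, the map $\alpha^*\colon\Nat(g,g')\to\Nat(\Sus f,g')$ is identified by adjunction with the composite
\[
\Nat(g,g')\xrightarrow{\Om}\Nat(\Om g,\Om g')\xrightarrow{\alpha'^*}\Nat(f,\Om g').
\]
By (S1) the first map is an equivalence, and every left exact functor $\calD\to\calP$ has the form $\Om g'$. Now apply the Yoneda lemma in $\Fun^\Lex(\calD,\calP)$.

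(2) By (S2), both $L$ and its right adjoint $R$ are exact. Let $h\to h'$ be a linearization. Then $Lh'$ is exact. For exact $g$, the map $\Nat(Lh',g)\to\Nat(Lh,g)$ is identified with $\Nat(h',Rg)\to\Nat(h,Rg)$, which is an equivalence because $Rg$ is exact.
\end{proof}

\section{Stable \texorpdfstring{$\infty$}{infinity}-operads}\label{secstable}

\begin{definition}\label{defstable}
An $\infty$-operad $\calD^\otimes$ is \emph{stable} if it has a fully faithful map to a small stably symmetric monoidal $\infty$-category, with essential image closed under finite limits and finite colimits.
\end{definition}

In this case $\calD$ is stable, the embedding is exact, and the finite limits of $\calD$ are operadic.

\begin{remark}
The wording of \cite[Definition 4.1]{N} mentions only closure under finite limits, but the image is taken to be a stable subcategory in \cite[Remark 4.3]{N}. This reading is necessary: the coconnective spectra are closed under limits in $\Sp$, and their stabilization is zero.
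\end{remark}

Fix a stable $\infty$-operad $\calD^\otimes$, and put
\[
\calA=\Sp(\widehat\calD),\qquad e=\Sus\circ y\in\Alg_\calD(\calA).
\]
By (B) and (S3), restriction along $e$ is an equivalence
\begin{equation}\label{free}
\FunL(\calA,\calQ)\to\Alg_\calD(\calQ)
\end{equation}
for every stable presentably symmetric monoidal $\calQ$. We denote an inverse by $h\mapsto\bar h$. We call a morphism of operad maps a linearization if its underlying transformation is one.

\begin{lemma}\label{universal}
There is a linearization $e\to j$ in $\Alg_\calD(\calA)$.
\end{lemma}

\begin{proof}
By Definition~\ref{defstable} and (S4), there is a fully faithful, exact operad map $i\colon\calD^\otimes\to\calC^\otimes$ with $\calC$ stable and presentably symmetric monoidal. Let $R$ be the right adjoint of $\bar\imath\colon\calA\to\calC$. By (A), the unit gives a morphism of operad maps
\[
e\to j:=R\,\bar\imath\,e\simeq R\,i.
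\]
The functor $j$ is exact and $y$ is left exact. By Lemma~\ref{lin}(1) it therefore suffices to show that the adjoint map $yd\to\Om jd$ is an equivalence of presheaves for every $d\in\calD$.

This map is the unit of the composite adjunction, whose left adjoint is $L=\bar\imath\,\Sus$. Its value on a list $(z_1,\dots,z_n)$ is thus the map
\[
\Map_{\widehat\calD}(yz_1\otimes\dots\otimes yz_n,\,yd)\to
\Map_\calC\big(L(yz_1\otimes\dots\otimes yz_n),\,Lyd\big)
\]
induced by $L$. Since $L$ is symmetric monoidal and $Ly\simeq i$ as operad maps, this is the map
\[
\Mul_\calD(z_1,\dots,z_n;d)\to\Mul_\calC\big(i(z_1),\dots,i(z_n);i(d)\big)
\]
induced by $i$. It is an equivalence because $i$ is fully faithful.
\end{proof}

\begin{proposition}\label{linearize}
Let $\calQ$ be stable and presentably symmetric monoidal. There are an endofunctor $\lambda$ of $\Alg_\calD(\calQ)$ and a transformation $\eta\colon\id\to\lambda$ such that every $\eta_h\colon h\to\lambda h$ is a linearization.
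\end{proposition}

\begin{proof}
Put $\lambda h=\bar h\circ j$, and let $\eta_h\colon h\simeq\bar h\circ e\to\bar h\circ j$ be induced by the morphism of Lemma~\ref{universal}. Both are functorial in $h$ by \eqref{free}. Since $\bar h$ preserves colimits, $\eta_h$ is a linearization by Lemma~\ref{lin}(2).
\end{proof}

\begin{proposition}\label{presentable}
For every presentably symmetric monoidal $\calP$, the functor
\[
\Om\colon\Alg^\Lex_\calD\big(\Sp(\calP)\big)\to\Alg^\Lex_\calD(\calP)
\]
is an equivalence, with inverse $f\mapsto\lambda(\Sus f)$.
\end{proposition}

\begin{proof}
By (A), composition with $\Sus$ and $\Om$ defines an adjunction between $\Alg_\calD(\calP)$ and $\Alg_\calD(\Sp(\calP))$. For left exact $f$, the linearization $\Sus f\to\lambda(\Sus f)$ is adjoint to a morphism $f\to\Om\lambda(\Sus f)$ of operad maps, natural in $f$. It is an equivalence by Lemma~\ref{lin}(1).

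For exact $g$, the counit $\varepsilon$ gives a square of operad maps, natural in $g$:
\[
\xymatrix{
\Sus\Om g\ar[r]^-{\varepsilon}\ar[d]_\eta & g\ar[d]^\eta\\
\lambda(\Sus\Om g)\ar[r]^-{\lambda\varepsilon} & \lambda g.
}
\]
The right vertical map is an equivalence since $g$ is exact. The top map is a linearization by Lemma~\ref{lin}(1), since it is adjoint to the identity. So the diagonal and the left vertical map are both linearizations, and $\lambda\varepsilon$ is an equivalence. Hence $\lambda(\Sus\Om g)\simeq g$ naturally in $g$.
\end{proof}

\begin{construction}\label{constr}
Let $\calO^\otimes$ have finite operadic limits. Choose a fully faithful, left exact operad map $\calO^\otimes\to\calP^\otimes$ with $\calP$ presentably symmetric monoidal, for instance $y\colon\calO^\otimes\to\widehat\calO^\otimes$. By (S1) we may regard $\Sp(\calO)$ as a full subcategory of $\Sp(\calP)$. We define
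\[
\Sp(\calO)^\otimes\subseteq\Sp(\calP)^\otimes
\]
to be the full suboperad that it spans. The operad map $\Om\colon\Sp(\calP)^\otimes\to\calP^\otimes$ restricts to a left exact operad map $\Om\colon\Sp(\calO)^\otimes\to\calO^\otimes$.
\end{construction}

\begin{thm}\label{main}
Let $\calO^\otimes$ be an $\infty$-operad with finite operadic limits.
\begin{enumerate}
\item The $\infty$-operad $\Sp(\calO)^\otimes$ is stable.
\item For every stable $\infty$-operad $\calD^\otimes$, the functor
\[
\Om\colon\Alg^\Lex_\calD\big(\Sp(\calO)\big)\to\Alg^\Lex_\calD(\calO)
\]
is an equivalence.
\item If $\calO^\otimes$ is stable, then $\Om\colon\Sp(\calO)^\otimes\to\calO^\otimes$ is an equivalence of $\infty$-operads.
\end{enumerate}
\end{thm}

\begin{proof}
(1) Take the closure of $\Sp(\calO)$ and the unit in $\Sp(\calP)$ under tensor products, finite limits and finite colimits. This full subcategory is essentially small and stably symmetric monoidal. By (S1) and (S2), $\Sp(\calO)$ is closed in it under finite limits and colimits.

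(2) The functor is a restriction of the equivalence of Proposition~\ref{presentable} to full subcategories, so it is fully faithful. For essential surjectivity we must show that an exact $g\colon\calD\to\Sp(\calP)$ takes values in $\Sp(\calO)$ as soon as $\Om g$ takes values in $\calO$. By (S1) for $\calO$, the functor $\Om g$ has an exact lift $g_0\colon\calD\to\Sp(\calO)$. By (S1) for $\calP$, we have $g\simeq g_0$.

(3) By (1), $\Om$ is a morphism in the full subcategory of $\Op^\Lex$ on the stable $\infty$-operads. By (2) and the Yoneda lemma in this subcategory, it is an equivalence.
\end{proof}

\begin{corollary}\label{adjoint}
The inclusion of the stable $\infty$-operads into $\Op^\Lex$ has a right adjoint $\calO^\otimes\mapsto\Sp(\calO)^\otimes$, with counit $\Om$. In particular Construction~\ref{constr} is functorial and independent of the choice of $\calP$.
\end{corollary}

\begin{proof}
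Parts (1) and (2) of the theorem are the objectwise criterion for the existence of a right adjoint.
\end{proof}

\section{Pointed and (pre)additive \texorpdfstring{$\infty$}{infinity}-operads}\label{secvariants}

Fix a row of the following table. The last row is the case just treated.
\[
\begin{array}{l|l|l|l}
\text{linear} & \text{admissible shapes} & T(\calC) & (I,\wedge,\one)\\ \hline
\text{pointed} & \text{empty} & \calC_* & (\Delta^1,\min,1)\\
\text{preadditive} & \text{finite discrete} & \CMon(\calC) & (\Fin,\wedge,\langle1\rangle)\\
\text{additive} & \text{finite discrete} & \CGrp(\calC) & (\Fin,\wedge,\langle1\rangle)\\
\text{stable} & \text{finite} & \Sp(\calC) & (\calS_*^{\mathrm{fin}},\wedge,S^0)
\end{array}
\]
For $\calC$ with admissible limits, $T(\calC)$ is a full subcategory of $\Fun(I,\calC)$. In the four rows it consists of the arrows with terminal source, the functors satisfying the Segal condition, the grouplike such functors, and the reduced excisive functors. The forgetful functor $U\colon T(\calC)\to\calC$ is evaluation at $\one$. For presentable $\calC$ we denote its left adjoint by $u$.

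In Sections~\ref{seclin} and~\ref{secstable}, replace `stable' by `linear', finite limits and colimits by admissible ones, and $\Sp$, $\Sus$, $\Om$ by $T$, $u$, $U$. Accordingly `exact', `left exact' and the superscript $\Lex$ now refer to admissible limits. Definition~\ref{defstable} becomes the definition of pointed and (pre)additive $\infty$-operads in \cite[Definition 5.1]{N}.

\begin{lemma}\label{inputs}
The statements \emph{(S1)--(S4)} hold in each row.
\end{lemma}

\begin{proof}
The last sentence of (S1) is clear from the description of $T(\calC)$. The rest of (S1) is \cite[Corollaries 2.5 and 2.10]{GGN} in the (pre)additive cases. In the pointed case $\calC_*$ is pointed and $\Fun^\Lex(\calD,\calC_*)\simeq\Fun^\Lex(\calD,\calC)_*$, so it suffices to see that $\Fun^\Lex(\calD,\calC)$ is pointed. Its terminal object is the constant functor at $*$. This is also initial, since $0\in\calD$ is initial and hence $\Nat(*,f)\simeq\Map(*,f(0))\simeq*$.

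In the first three rows, admissible limits and colimits in a linear $\infty$-category are both given by zero objects, respectively biproducts. This gives (S2). The reference for (S3) covers all four rows.

For (S4), let $\calC$ be a small linearly symmetric monoidal $\infty$-category. Then $\calC'=\Fun^\Lex(\calC^\op,\calS)$ is obtained from $\calC$ by freely adjoining colimits while keeping the admissible ones \cite[Section 5.3.6]{HTT}. By \cite[Proposition 4.8.1.10]{HA} it is presentably symmetric monoidal and the Yoneda embedding $\calC\to\calC'$ is symmetric monoidal. This embedding is fully faithful and preserves limits. Finally $\calC^\op$ is linear, so (S1) gives
\[
\calC'\simeq\Fun^\Lex\big(\calC^\op,T(\calS)\big)\simeq T(\calC'),
\]
which shows that $\calC'$ is linear.
\end{proof}

\begin{thm}\label{variants}
Let $\calO^\otimes$ have admissible operadic limits. Then $T(\calO)$ underlies a linear $\infty$-operad $T(\calO)^\otimes$, and $U$ refines to an operad map which induces an equivalence
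\[
\Alg^\Lex_\calD\big(T(\calO)\big)\to\Alg^\Lex_\calD(\calO)
\]
for every linear $\infty$-operad $\calD^\otimes$. If $\calO^\otimes$ is linear, then $U\colon T(\calO)^\otimes\to\calO^\otimes$ is an equivalence. In particular $T$ is a colocalization of $\Op^\Lex$ onto the linear $\infty$-operads.
\end{thm}

\begin{proof}
Apart from (S1)--(S4), the proofs in Sections~\ref{seclin} and~\ref{secstable} use only one property of stability: it passes to full subcategories closed under finite limits and colimits. The corresponding property holds in each row. By Lemma~\ref{inputs} those proofs therefore apply word for word.
\end{proof}

Additive $\infty$-operads are preadditive, so the theorem provides a unique product preserving map $\CGrp(\calO)^\otimes\to\CMon(\calO)^\otimes$ over $\calO^\otimes$. For additive $\calO^\otimes$ it is an equivalence by two-out-of-three.

\section{Comparison with Day convolution}\label{secday}

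The universal property determines $T(\calO)^\otimes$. We now check directly that it is modelled by the simplicial set of \cite[Constructions 4.5 and 5.5]{N}. Nothing above depends on this section. We keep a fixed row of the table.

Let $\hom_{/\Fin}(I^\otimes,\calO^\otimes)$ be the internal hom of simplicial sets over the nerve of $\Fin$. Its vertices over $\langle n\rangle$ are the functors $I^n\simeq I^\otimes_{\langle n\rangle}\to\calO^\otimes_{\langle n\rangle}\simeq\calO^n$. Let $\TD(\calO)$ be the full simplicial subset on those equivalent to a product $F_1\times\dots\times F_n$ with all $F_i\in T(\calO)$. Restriction along the unit algebra of $I$ gives a map $\ev\colon\TD(\calO)\to\calO^\otimes$. Left exact operad maps act on $\TD$ by composition, compatibly with $\ev$.

For functors $F_i$ from $I$ to a symmetric monoidal $\infty$-category, write $\boxtimes_iF_i$ for the functor $(K_i)_i\mapsto\bigotimes_iF_i(K_i)$. We also write $\wedge\colon I^n\to I$ for the $n$-fold product. The next lemma is the usual description of morphisms in a Day convolution, compare \cite{Glas} and \cite[Lemma 3.5]{N}.

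\begin{lemma}\label{homs}
Let $\calC$ be symmetric monoidal with admissible limits. Then $\TD(\calC)\to\Fin$ is a categorical fibration. The space of morphisms $(F_1,\dots,F_n)\to(G_1,\dots,G_m)$ over $\alpha\colon\langle n\rangle\to\langle m\rangle$ is
\[
\prod_{k=1}^m\Nat\big(\boxtimes_{\alpha(i)=k}F_i,\;G_k\circ\wedge\big).
\]
\end{lemma}

\begin{proof}
Pullback along the coCartesian fibration $I^\otimes\to\Fin$ preserves categorical equivalences, by the dual of \cite[Proposition 3.3.1.3]{HTT}. So the internal hom is a categorical fibration over $\Fin$, and so is its replete full subcategory $\TD(\calC)$.

Put $F=\prod_iF_i$ and $G=\prod_kG_k$. A morphism over $\alpha$ is a functor over $\Delta^1$ between the pullbacks of $I^\otimes$ and $\calC^\otimes$ along $\alpha$, restricting to $F$ and $G$ on the fibres. Both pullbacks are coCartesian over $\Delta^1$, and the first is equivalent to the mapping cylinder of $\alpha_!\colon I^n\to I^m$ \cite[Section 3.2.2]{HTT}. The space of morphisms is therefore $\Nat(\alpha_!F,G\alpha_!)$, computed in $\Fun(I^n,\calC^m)$. The $k$-th components of both functors factor through the projection $I^n\to I^{\alpha^{-1}(k)}$. Since $I$ has an initial object, restriction along this projection is fully faithful, and the formula follows.
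\end{proof}

\begin{proposition}\label{zigzag}
Let $\calP$ be presentably symmetric monoidal and put $\calQ=T(\calP)$. Then both functors
\[
\calQ^\otimes\xleftarrow{\ \ev\ }\TD(\calQ)\xrightarrow{\ U_*\ }\TD(\calP)
\]
are equivalences over $\Fin$.
\end{proposition}

\begin{proof}
Over $\langle1\rangle$ these are the two forgetful functors $T(T(\calP))\to T(\calP)$. The first is an equivalence by (S1), as $\calQ$ is linear. The second is obtained from it by interchanging the two copies of $I$, so it is an equivalence too. Hence both functors are essentially surjective on all fibres. By Lemma~\ref{homs} it remains to show that they are equivalences on
\[
\Nat(F_1\boxtimes\dots\boxtimes F_n,\;G\circ\wedge)\qquad\text{for }F_1,\dots,F_n,G\in T(\calQ).
\]
Note that $G(K\wedge-)\in T(\calQ)$ for every $K\in I$. Indeed, $K\wedge-$ preserves the initial object, the wedges, respectively the finite colimits that enter the definition of $T$.

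\emph{The functor $\ev$.} Both $G\circ\wedge$ and $\boxtimes_iF_i$ lie in $T(\calQ)$ in each variable separately, the latter by (S2). Such functors form the $n$-fold iterate $T^n(\calQ)\subseteq\Fun(I^n,\calQ)$. Evaluation at $(\one,\dots,\one)$ is an equivalence $T^n(\calQ)\to\calQ$ by (S1), and $\ev$ acts by this evaluation.

\emph{The functor $U_*$.} It acts by applying $U$ and precomposing with the lax structure map $\boxtimes_iUF_i\to U(\boxtimes_iF_i)$. Since $u$ is symmetric monoidal, adjunction identifies this with the map
\[
\Nat(\boxtimes_iF_i,\;G\circ\wedge)\to\Nat(\boxtimes_i\,uUF_i,\;G\circ\wedge)
\]
induced by the counits. We apply the counits one at a time. Let $B\colon I^{n-1}\to\calQ$ be the external product of the other factors. The functor $\calQ\to\Fun(I^{n-1},\calQ)$ given by $X\mapsto X\otimes B(-)$ preserves colimits, so it has a right adjoint $R$. Naturally in $F\in\Fun(I,\calQ)$ we get
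\[
\Nat(F\boxtimes B,\;G\circ\wedge)\simeq\Nat(F,H),\qquad H(K)=R\big(G(K\wedge-\wedge\dots\wedge-)\big).
\]
As $R$ preserves limits, $H$ lies in $T(\calQ)$. The map
\[
\Nat(F_i,H)\to\Nat(uUF_i,H)\simeq\Nat(UF_i,UH)
\]
is induced by the equivalence $U_*\colon T(\calQ)\to T(\calP)$ of the first paragraph, so it is an equivalence.
\end{proof}

\begin{corollary}\label{comparison}
If $\calO^\otimes$ has admissible operadic limits, then $\TD(\calO)$ is an $\infty$-operad, and it is equivalent to $T(\calO)^\otimes$ over $\calO^\otimes$. Hence Theorems~\ref{main} and~\ref{variants} hold for $\ev\colon\TD(\calO)\to\calO^\otimes$.
\end{corollary}

\begin{proof}
Take $\calO\subseteq\calP$ as in Construction~\ref{constr}. Since $U\circ\ev=\ev\circ U_*$, Proposition~\ref{zigzag} gives an equivalence $\TD(\calP)\simeq T(\calP)^\otimes$ over $\calP^\otimes$. The underlying autoequivalence of $T(\calP)$ commutes with $U$, so by (S1) it is equivalent to the identity. It therefore matches the full subcategories spanned by lists of objects of $T(\calO)$, which are $\TD(\calO)$ and $T(\calO)^\otimes$.
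\end{proof}

\begin{remark}\label{size}
The theorems apply to large $\infty$-operads in the next universe. The definition of $\TD$ does not involve a universe. So for presentably symmetric monoidal $\calP$, the $\infty$-operad $T(\calP)^\otimes$ constructed in the next universe agrees with the one from (S3). Thus Proposition~\ref{presentable} and its variants also hold for large $\calD^\otimes$.
\end{remark}

\section{Lax monoidal structures on mapping spectra}\label{secyoneda}

For $\calP=\calS$ with the cartesian product, (S3) gives the smash product on $\Sp$ and on $\CGrp(\calS)\simeq\Sp^{\geq0}$. We recover the initiality statements for exact functors in \cite[Corollaries 6.8 and 6.9]{N}.

\begin{corollary}
Let $\calC$ be a stably symmetric monoidal $\infty$-category. The mapping spectrum functor $\map(\one,-)\colon\calC\to\Sp$ has a lax symmetric monoidal structure with which it is initial in $\Alg^\Lex_\calC(\Sp)$. The analogous statement holds for additive $\calC$ and product preserving functors to $\Sp^{\geq0}$. The identity functor is initial in $\Alg^\Lex_\Sp(\Sp)$.
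\end{corollary}

\begin{proof}
By \cite[Proposition 2.4.2.5]{HA}, $\Alg_\calC(\calS)$ is the full subcategory of $\Fun(\calC^\otimes,\calS)$ on the functors $M$ satisfying the Segal condition. The functor corepresented by the empty list $\emptyset\in\calC^\otimes_{\langle0\rangle}$ satisfies this condition, and its restriction to $\calC$ is $\Map(\one,-)$. It is initial, because the space of maps from it to $M$ is $M(\emptyset)\simeq*$. It is also left exact. By Proposition~\ref{presentable}, or its additive variant, it lifts to an initial object. By (S1) the underlying functor of the lift is $\map(\one,-)$.

For $\calC=\Sp$, which is allowed by Remark~\ref{size}, the identity is a lift of $\Om$. The unique lax symmetric monoidal transformation $\Map(\mathbb S,-)\to\Om$ is classified by the unit $*\to\Om\Sus(*)$, so it is the adjunction equivalence. Hence $\Om$ is initial in $\Alg^\Lex_\Sp(\calS)$, and the identity is initial in $\Alg^\Lex_\Sp(\Sp)$.
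\end{proof}

\end{document}
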